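\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}

\title[The $3$-local characterization of $\HN$]{A Short Proof of the $3$-Local
Characterization of the Harada--Norton Group}
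\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astill showed that the Harada--Norton group and its automorphism group are determined by the
normalizer of a $3$-central subgroup of order three, together with one fusion condition. We give a
shorter proof of her theorem. Four of the seven recognition theorems used in the original argument
are no longer needed, among them Goldschmidt's theorem on strongly closed abelian subgroups.
\end{abstract}

\maketitle

\section{Introduction}

The sporadic group $\HN$ was found by Harada \cite{Harada} and constructed by Norton. Segev
\cite{Segev} proved that it is determined by its two involution centralizers, which have shapes
$(2^{\cdot}\HS){:}2$ and $2^{1+8}_+.(\Alt(5)\wr 2)$. Work on groups of parabolic characteristic
three needs a characterization which starts at the prime three. Astill gave one for the simple
group in her thesis \cite{Thesis}, and extended it to the automorphism group in \cite{Astill}. We
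know of no other proof. Her hypothesis and theorem read as follows.

\begin{hyp}\label{hyp}
$G$ is a finite group, $Z$ is the centre of a Sylow $3$-subgroup of $G$, and $Q:=O_3(N_G(Z))$
satisfies
\begin{enumerate}[$(i)$]
\item $Q\cong 3^{1+4}_+$;
\item $C_G(Q)\le Q$;
\item $Q$ contains a conjugate $Z^x\ne Z$ of $Z$; and
\item $N_G(Z)/Q$ has shape $4^{\cdot}\Alt(5)$ (Case I) or $4^{\cdot}\Sym(5)$ (Case II).
\end{enumerate}
\end{hyp}

\begin{thm}[Astill]\label{main}
Assume Hypothesis \ref{hyp}. Then $G\cong\HN$ in Case I and $G\cong\Aut(\HN)$ in Case II.
\end{thm}

Our purpose is to simplify the proof. As in \cite{Astill}, theorems of Prince, Aschbacher and Segev
are used to recognize $\Sym(9)$, $\HS$ and $\HN$. Everything else is proved here from textbook
results. In particular we do without Goldschmidt's classification of groups with a strongly closed
abelian $2$-subgroup, the Feit--Thompson theorem on self-centralizing subgroups of order three,
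Hayden's theorem on Sylow $3$-subgroups of order nine, and the Parker--Rowley characterization of
$\Alt(8)$, all of which are needed in \cite{Astill}.

In Section \ref{sec3} we regard $Q/Z$ as a plane over $\FF_9$. An orbit count and a calculation
with $2\times2$ matrices then give the hypotheses of Prince's theorem, so the normalizers of $ZZ^x$
and of the Thompson subgroup need not be determined. We also find a subgroup
$\Alt(4)\times\Alt(8)$, a fragment of the well known subgroup $\Alt(12)$ of $\HN$, before any
$2$-local analysis is done.

This subgroup is what shortens Section \ref{sec4}. With it, coprime action alone produces an
extraspecial group $R$ of order $2^9$ in an involution centralizer $C_G(t)$. We identify
$R/\gen t$ with the $2\times2$ matrices over $\FF_4$, and prove directly that $R$ is normal in
$C_G(t)$. In Section \ref{sec5} the determinant and trace of these matrices provide the transfer
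argument for the second involution centralizer.

The overall plan is Astill's. So are the subgroups $J$, $P$, $Q_i$, $E$ and $F$ below, the idea of
enlarging $R$ inside $C_G(E)$, and some smaller steps which are credited where they occur. The weak
closure argument in Lemma \ref{closed} is adapted from an elementary one of Goldschmidt
\cite{Gold}, and Lemma \ref{HK} uses the classical argument with dihedral groups generated by two
involutions.

Groups are finite, and extensions are described as in the {\sc Atlas} \cite{Atlas}. We write
$\ZZ(X)$ for the centre of $X$, and $X^\infty$ for the last term of its derived series. We use $\Tr$
for the trace of a finite field over its prime field and $\tr$ for the trace of a matrix. Other
notation follows \cite{Asch} and \cite{KS}.

\section{Preliminary Results}

The three recognition theorems are stated in the form in which they are quoted in
\cite[Theorems 2.6, 2.1 and 2.2]{Astill}, where the original papers are cited.

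\begin{thm}[Prince]\label{prince}
Let $y$ be an element of order three in a group $\Gamma$, with $C_\Gamma(y)$ isomorphic to
$3\wr\Sym(3)$, the centralizer of $(1,2,3)(4,5,6)(7,8,9)$ in $\Sym(9)$. Suppose that an elementary
abelian subgroup $J\le C_\Gamma(y)$ of order $27$ normalizes no non-trivial $3'$-subgroup of
$\Gamma$. Then $J\trianglelefteq\Gamma$ or $\Gamma\cong\Sym(9)$.
\end{thm}

\begin{thm}[Aschbacher]\label{asch}
Let $C$ be the centralizer of an involution in a group $\Gamma$, and let $N$ be the normalizer of
an elementary abelian subgroup of order eight of $O_2(C)$. If
\[O_2(C)\cong 4*2^{1+4}_+,\quad C/O_2(C)\cong\Sym(5),\quad O_2(N)\cong 4^3,\quad
N/O_2(N)\cong\GL_3(2),\]
then $\Gamma\cong\HS$.
\end{thm}

\begin{thm}[Segev \cite{Segev}]\label{segev}
Suppose that $u$ and $t$ are involutions of a group $\Gamma$, that
$C_\Gamma(u)\cong(2^{\cdot}\HS){:}2$, that $C_\Gamma(t)$ has shape $2^{1+8}_+.(\Alt(5)\wr2)$, and
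that $O_2(C_\Gamma(t))$ contains its centralizer in $\Gamma$. Then $\Gamma\cong\HN$.
\end{thm}

We use coprime action freely \cite[Chapter 8]{KS}. Thus if $P\cong3^2$ acts on a $3'$-group $W$,
then $W$ has $P$-invariant Sylow subgroups and $W=\gen{C_W(y)\mid y\in P^\#}$. For $P_0\le P$ we
have $W=[W,P_0]C_W(P_0)$ and $[W,P_0,P_0]=[W,P_0]$, and $C_W(P_0)$ covers the fixed points of $P_0$
in each $P_0$-invariant quotient of $W$.

\begin{lemma}[Thompson transfer]\label{transfer}
Let $T_0$ have index two in a Sylow $2$-subgroup of $\Gamma$. If an involution $y$ has no conjugate
in $T_0$, then some subgroup of index two in $\Gamma$ does not contain $y$.
\end{lemma}
\begin{proof}
The involution $y$ fixes no coset of $T_0$, and the number of cosets is twice an odd number. So $y$
induces an odd permutation.
\end{proof}

An involution $y$ acting on an elementary abelian $2$-group $A$ satisfies $[A,y]\le C_A(y)$ and
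$|[A,y]|=|A:C_A(y)|$. We call $y$ \emph{free} on $A$ if $[A,y]=C_A(y)$.

\begin{lemma}\label{free}
Let $A$ be an elementary abelian normal $2$-subgroup of $\Gamma$.
\begin{enumerate}[$(i)$]
\item An involution of $\Gamma/A$ is free on $A$ if it inverts an element of order three which is
fixed-point-free on $A$.
\item If an involution $y\in\Gamma$ is free on $A$, then all involutions in $yA$ are $A$-conjugate.
\end{enumerate}
\end{lemma}
\begin{proof}
In $(i)$, the involution $y$ has a conjugate $y'$ with $C_A(y)\cap C_A(y')=1$, so
$|C_A(y)|^2\le|A|$. In $(ii)$, the involutions in $yA$ form the set $yC_A(y)=y[A,y]=y^A$.
\end{proof}

\section{The $3$-Local Structure of $G$}\label{sec3}

Hypothesis \ref{hyp} is in force from now on. Put $M:=N_G(Z)$, $Z=\gen z$ and $V:=Q/Z$. Since $Z$
centralizes $Q$, we have $Z=\ZZ(Q)$. Commutation defines a symplectic form $(\ ,\ )$ on $V$, which
we write additively. Automorphisms of $Q$ which are trivial on $V$ are inner, so $M/Q$ is faithful
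on $V$. Each coset of $Z$ in $Q\setminus Z$ is a conjugacy class of $Q$. Let $i$ generate the normal
cyclic subgroup of order four in $M/Q$.

\begin{lemma}\label{M}
\begin{enumerate}[$(i)$]
\item $V$ is a plane over $\FF_9=\FF_3[i]$ on which $M/Q$ acts semilinearly. The linear elements
form a group $\gen i*\SL_2(5)$, and $i$ inverts $Z$.
\item $(v,w)=\Tr\beta(v,w)$ for a non-degenerate alternating $\FF_9$-bilinear form $\beta$.
\item There is an involution $t\in M$ inverting $V$. We have $C_Q(t)=Z$ and $M=QC_M(t)$. The group
$X:=C_M(t)^\infty\cong\SL_2(5)$ contains $t$, and is centralized by an element $c\in M$ which
induces $i$ and satisfies $c^2=t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The preimage of $\Alt(5)$ in $M/Q$ centralizes $i$. An element of order five is irreducible on $V$.
Its centralizer in $\GL_4(3)$ is $\FF_{81}^\times$, and its centralizer in $\mathrm{Sp}_4(3)$ has
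order ten. Hence $i^2=-1$ and $i$ inverts $Z$. Now $(M/Q)^\infty$ is a perfect central extension of
$\Alt(5)$ inside $\SL_2(9)$, a group with only one involution, so it is $\SL_2(5)$. Since
$\mathrm{PGL}_2(9)$ has no subgroup $\Sym(5)$, part $(i)$ follows. From $(iv,iw)=-(v,w)$ we get
$(iv,w)=(v,iw)$, which gives $(ii)$.

Let $t$ be an involution inducing $-1$. Then $C_Q(t)=Z$, and the Frattini argument gives
$C_M(t)/Z\cong M/Q$. As $\SL_2(5)$ has trivial Schur multiplier, $X\cong\SL_2(5)$ and $t\in X$.
Let $c\in C_M(t)$ be a $2$-element inducing $i$. Then $c^2=t$, and the perfect group $X$ centralizes
the normal subgroup $Z\gen c$ of $C_M(t)$, whose automorphism group is soluble.
\end{proof}

A \emph{line} will mean a one-dimensional $\FF_9$-subspace of $V$. Lines are totally isotropic. Fix
$b\in X$ of order three. It is a transvection, so $\ell:=C_V(b)=[V,b]$ is a line. The preimage of
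$\ell$ in $Q$ is a maximal abelian subgroup $J_0=Z\times U$, where $U:=[J_0,t]$. Since $b$ commutes
with $t$, it centralizes $U$. Put
\[J:=J_0\times\gen b,\qquad P:=Z\times\gen b,\qquad S:=QJ\in\Syl_3(G).\]
Choose $d\in X$ of order four which inverts $b$ and acts on $\ell$ as $i$. It acts as $-i$ on a
second line $\ell'$. Then $s:=cd$ is an involution which inverts $J$, and $C_Q(s)$ maps
isomorphically onto $\ell'$.

\begin{lemma}\label{J}
$X$ is transitive on the ten lines, $C_G(J_0)=J$, and $J$ is the only elementary abelian subgroup of
order $81$ in $S$.
\end{lemma}
\begin{proof}
The stabilizer in $\SL_2(9)$ of a non-zero vector is a $3$-group. So the ten Sylow $3$-subgroups of
$X$ centralize ten different lines. An element of $C_G(J_0)$ centralizes $Z$ and $\ell$, so it is
linear, lies in $QX$, and therefore lies in $C_S(J_0)=J$. An elementary abelian subgroup of order
$81$ in $S$ covers $S/Q$ and meets $Q$ in a subgroup of order $27$ whose image lies in $C_V(b)$. It
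therefore contains $J_0$ and equals $J$.
\end{proof}

Thus a $3$-subgroup of $G$ contains at most one conjugate of $J$. By Burnside's argument, elements
of $J$ which are conjugate in $G$ are conjugate in $N:=N_G(J)$.

For $w\in V$ put $\varphi(w):=(w,[w,b])$. This is a quadratic form on the $\FF_3$-plane $V/\ell$.
For $e\in V\setminus\ell$ and $\xi\in\FF_9$ we have $\varphi(\xi e)=\Tr(\lambda\xi^2)$, where
$\lambda=\beta(e,[e,b])\neq0$. The squares span $\FF_9$, so $\varphi\ne0$. Hence $\varphi$ vanishes
on at most two of the four subgroups of order three in $V/\ell$. We apply $\varphi$ to elements of
$Q$ through their images in $V$.

\begin{lemma}\label{w}
Suppose that $Z\ne Z^x\le J_0$. Then there is $1\ne w\in C_Q(s)\cap Q^x$ such that
$ZZ^x=Z\gen{[w,b]}$. In particular $\varphi(w)=0$.
\end{lemma}
\begin{proof}
We may take $x\in N$. As $|C_Q(s)|=9$, some $1\ne w\in C_Q(s)$ centralizes $Z^x$. Both $w$ and $s$
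normalize $Q^x$ and $J$, and hence the Sylow subgroup $S^x=Q^xJ$. So $w\in S^x$. Since $s$ inverts
$S^x/Q^x$, we get $w\in Q^x$. Now $w\notin J$ and $J_0^x$ is maximal abelian in $Q^x$, so
$Z^x=[J_0^x,w]\le[J,w]=Z\gen{[w,b]}$.
\end{proof}

Let $3\cB$ be the class of $z$ in $G$ and let $3\cA$ be the class of $bz$. Both are closed under
inversion, since $s$ inverts $J$.

\begin{lemma}\label{fusion}
\begin{enumerate}[$(i)$]
\item $3\cA\ne3\cB$ and $J^\#\subseteq3\cA\cup3\cB$. Moreover $b\in3\cB$, $bz^{-1}\in3\cA$, and $U$
contains four elements of each class.
\item $Q\cap3\cA$ is a single $QX$-class of length $120$, and $Q^\#\subseteq 3\cA\cup3\cB$.
\item If $a\in U\cap3\cA$ and $w\in C_Q(a)\setminus J_0$, then $\varphi(w)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q\gen c\le N$ act on the $40$ subgroups of order three in $J$. Those in $J_0$ form orbits of
lengths $1,6,6$. The remaining ones form three $Q$-orbits of length nine, represented by $\gen b$,
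$\gen{bz}$ and $\gen{bz^{-1}}$, and $c$ interchanges the last two. So the orbit lengths are
$1,6,6,9,18$.

By Hypothesis \ref{hyp}$(iii)$ and Lemma \ref{J}, $Z^N$ contains an orbit of length six. Such an
orbit accounts for two of the four subgroups $Y$ of order three in $\ell$. The map
$Y\mapsto Y^\perp/\ell$ is a bijection onto the subgroups of order three in $V/\ell$. By Lemma
\ref{w}, $\varphi$ vanishes on $Y^\perp/\ell$ whenever $Y$ is the image of a conjugate of $Z$. Hence
$Z^N$ contains exactly one orbit of length six, and $\varphi$ does not vanish on $Y^\perp/\ell$ for
the other two subgroups $Y$.

Now $|Z^N|\in\{7,16,25,34\}$ divides $|\GL_4(3)|=2^9\cdot3^6\cdot5\cdot13$, so $|Z^N|=16$ and
$b\in3\cB$. In particular $N$ does not normalize $J_0$. The second orbit of length six generates
$J_0$, so $N$ fuses it with the orbit of length $18$. This proves $(i)$ and $(iii)$. Finally
$\gen d$ is transitive on $U\cap3\cA$ and $X$ is transitive on lines, which gives $(ii)$.
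\end{proof}

As in \cite{Astill}, the degenerate outcome of Prince's theorem is excluded by means of an element
of $Q\cap Q^x$.

\begin{lemma}\label{notnormal}
If $a\in J\cap3\cA$, then $J$ is not normal in $C_G(a)$.
\end{lemma}
\begin{proof}
Take $Z^x$ and $w$ as in Lemma \ref{w}, with $x\in N$. Let $v\in\ell'$ be the image of $w$ and put
$y:=[v,b]\in\ell$. The quaternion subgroup of $X$ containing $d$ has four elements $g$ outside
$\gen d$. They interchange $\ell$ and $\ell'$, and send $v$ to four different vectors of $\ell$.

Suppose that $w\in3\cB$. These four vectors are then the images of $U\cap3\cB$, so $v^g=y$ for one
such $g$, and $y^g=-v$. Hence $bg$ maps $v\mapsto y-v$ and $y\mapsto-v$, and so has order three. But
in $X/\gen t\cong\Alt(5)$ we may take $b=(1,2,3)$ and $d=(1,2)(4,5)$. Then $g$ is $(1,4)(2,5)$ or
$(1,5)(2,4)$, and $bg$ is a $5$-cycle. This contradiction shows that $w\in3\cA$.

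Now $w$ lies in $J^g$, which does not contain $Z^x$. As $w\in Q^x$, it also lies in an
$M^x$-conjugate of $J$, which does contain $Z^x$. So $C_G(w)$, and therefore $C_G(a)$, contains two
conjugates of $J$. Since a $3$-subgroup contains at most one, the lemma follows.
\end{proof}

For $a\in3\cA$ put $\Lambda_a:=C_G(a)'$.

\begin{lemma}\label{A9}
Let $a\in3\cA$. Then $C_G(a)\cong3\times\Alt(9)$ in Case I and $C_G(a)\cong3\times\Sym(9)$ in Case
II. The elements of cycle type $3^3$ in $\Lambda_a\cong\Alt(9)$ lie in $3\cB$.
\end{lemma}
\begin{proof}
We may take $a\in U$, so that $t$ inverts $a$. Let $\Gamma:=N_G(\gen a)$ in Case I and
$\Gamma:=C_G(a)$ in Case II, and put $\ov\Gamma:=\Gamma/\gen a$. Since $za^{\pm1}\in3\cA$, the
centralizer of $\ov z$ in $\ov\Gamma$ is the image of $C:=C_\Gamma(z)$. By Lemma
\ref{fusion}$(ii)$, $|C|=2\cdot3^5$ in both cases. The group $C$ normalizes $C_Q(a)$ and $\ell$,
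hence also $J_0$ and $J=C_G(J_0)$. Let $\sigma\in C$ be an involution, with $\sigma=t$ in Case I.

Let $j\in J\setminus J_0$ and $w\in C_Q(a)\setminus J_0$. By Lemma \ref{fusion}$(iii)$, $[j,w,w]$
generates $Z$. So the images of $j,j^w,j^{w^2}$ form a basis of $\ov J$. This commutator depends
only on $jJ_0$ and $wJ_0$; it is inverted when $j$ is inverted and unchanged when $w$ is inverted.
As $\sigma$ centralizes $Z$, it therefore centralizes $J/J_0$, and we choose $j\in C_J(\sigma)$. We
may also choose $w$ with $w^\sigma=w^{\pm1}$. If $w^\sigma=w$, then we are in Case II and $\sigma$
centralizes $\gen{a,j,j^w,j^{w^2}}=J$, against Lemma \ref{J}. So $\gen{w,\sigma}\cong\Sym(3)$
permutes our basis naturally, and $\ov C\cong3\wr\Sym(3)$.

Let $D$ be a $J$-invariant $3'$-subgroup of $G$. Then $[C_D(z),J_0]\le D\cap Q=1$, so $C_D(z)=1$ by
Lemma \ref{J}. The same holds for every element of $J\cap3\cB=z^N$. As $J$ contains a group $ZZ^x$
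of order nine whose non-identity elements are all in $3\cB$, we get $D=1$. Hence a $\ov J$-invariant
$3'$-subgroup of $\ov\Gamma$ meets $\ov{C_G(a)}$ trivially. It then has order at most two, so it
lies in $C_{\ov C}(\ov J)=\ov J$ and is trivial.

Theorem \ref{prince} and Lemma \ref{notnormal} now give $\ov\Gamma\cong\Sym(9)$. Central extensions
of $\Alt(9)$ and $\Sym(9)$ by a group of order three split, so $C_G(a)$ is as stated. Finally
$z\in\Lambda_a$, and $|\ov C|=162$ shows that $z$ has type $3^3$.
\end{proof}

The element $a$ and three disjoint $3$-cycles of $\Lambda_a$ generate a conjugate of $J$. Since $M$
has no subgroup $\Alt(6)$, a non-identity element of this conjugate which centralizes an $\Alt(6)$
lies in $3\cA$. Let $2\cA$ be the $G$-class containing the involutions of type $2^2$ in the groups
$\Lambda_a$, and put $2\cB:=t^G$.

\begin{lemma}\label{inv}
\begin{enumerate}[$(i)$]
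\item $P\in\Syl_3(C_G(t))$.
\item $2\cA\ne2\cB$. For $a\in3\cA$, the involutions of type $2^4$ in $\Lambda_a$ lie in $2\cB$, and
involutions in $C_G(a)\setminus\Lambda_a$ lie in neither class.
\item $s,st\in2\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ The only conjugates of $Z$ in $P$ are $Z$ and $\gen b$. So a $3$-group normalizing $P$ lies in
$M$, and $P\in\Syl_3(C_M(t))$.

$(ii)$ We follow \cite{Astill}. Let $y\in\Lambda_a$ have type $2^2$ and let $p$ be a $3$-cycle
disjoint from $y$. Then $y$ lies in an $\Alt(6)$ centralizing $\gen{a,p}$. So each
$a'\in\gen{a,p}^\#$ lies in $3\cA$ and satisfies $y\in\Lambda_{a'}$. The centralizer in $\Sym(9)$ of
an even involution has $3$-part three. Thus $\gen{a,p}$ is a Sylow $3$-subgroup of
$C_G(y)\cap C_G(a')$ for every $a'$, and hence of $C_G(y)$. It contains no element of $3\cB$, so
$y\notin2\cB$. An involution in $C_G(a)\setminus\Lambda_a$ centralizes a group of order $27$, so it
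lies in neither class. Since $t$ centralizes an element of $3\cA$, the remaining type $2^4$ belongs
to $2\cB$.

$(iii)$ The involutions $s=cd$ and $st=cd^{-1}$ are conjugate under $X$. Also $st$ centralizes $U$
and inverts $J/U$. There are exactly two conjugates of $Z$ in $U$; let $Z^x$ be one, with $x\in N$.
A subgroup of order nine in $Q$ which contains $Z$ contains one or four conjugates of $Z$. So
$U\not\le Q^x$, and $st$ inverts the line $J_0^x/Z^x\cong J/U$. Hence $st$ is linear on $Q^x/Z^x$.
As it centralizes $Z^x$, it lies in $(QX)^x$, where all involutions are conjugate to $t^x$.
\end{proof}

\begin{lemma}\label{F}
Let $a\in3\cA$ and write $\Lambda_a=\Alt\{1,\dots,9\}$. There is a fours group $F=[F,a]$, with
$F^\#\subseteq2\cA$, which centralizes $\Alt\{1,\dots,8\}$.
\end{lemma}
\begin{proof}
Put $p_1=(1,2,3)$, $p_2=(4,5,6)$ and $p_3=(7,8,9)$. Then $p_1\in3\cA$, and a conjugate of $s$ inverts
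$\gen{a,p_1,p_2,p_3}$. Its product with a suitable element of $\Lambda_a$ inverts $a$ and centralizes
$p_1$, so $a\in\Lambda_{p_1}$. Since $C_G(\gen{a,p_1})'=\Alt\{4,\dots,9\}$, the element $a$ is a
$3$-cycle of $\Lambda_{p_1}$, and this $\Alt(6)$ is the alternating group on its six fixed points.

If the conjugate elements $p_2$ and $p_3$ were not $3$-cycles of $\Lambda_{p_1}$, then $p_2p_3$ would
be one, and $p_1p_2p_3\in3\cB$ would centralize an $\Alt(6)$. So they are $3$-cycles, and the two
actions of $\Alt\{4,\dots,9\}$ on six points are equivalent. We may therefore write
$\Lambda_{p_1}=\Alt\{4,\dots,12\}$, compatibly with $\Lambda_a$, so that $a=(10,11,12)$.

Put $F:=O_2(\Alt\{9,10,11,12\})$. It centralizes $\Alt\{4,\dots,8\}$. The element
$g=(1,4,2,5)(3,6)$ of $\Lambda_a$ normalizes $\gen{p_1,p_2}$, and hence
$C_G(\gen{p_1,p_2})'=\Alt\{7,\dots,12\}$. It centralizes the $3$-cycles $p_3$ and $a$. So it acts on
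this group as a $2$-element of $C_{\Sym(6)}(\gen{p_3,a})=\gen{p_3,a}$, that is, trivially. Thus $F$
centralizes $\gen{\Alt\{4,\dots,8\},g}=\Alt\{1,\dots,8\}$.
\end{proof}

\section{The Centralizer of $t$}\label{sec4}

Put $H:=C_G(t)$ and $\ov H:=H/\gen t$. The four subgroups of order three in $P$ are generated by
\[z_1:=z,\quad z_2:=b\quad(\text{in }3\cB),\qquad a_1:=bz,\quad a_2:=bz^{-1}\quad(\text{in }3\cA),\]
and $c$ interchanges $a_1$ and $a_2$. From now on $i$ is an index, and $\{i,j\}=\{1,2\}$.

By Lemma \ref{inv} we may write $\Lambda_{a_1}=\Alt\{1,\dots,9\}$, with $t=(1,2)(3,4)(5,6)(7,8)$ and
$P\cap\Lambda_{a_1}=\gen{(1,3,5)(2,4,6)}$. The involution $r:=(1,3)(2,4)$ lies in $H$, centralizes
$a_1$ and inverts $P\cap\Lambda_{a_1}$. Hence $P\cap\Lambda_{a_1}=\gen{a_2}$, and $r$ interchanges
$\gen{z_1}$ and $\gen{z_2}$. Note that $r\in2\cA$ and $rt\in2\cB$. We fix the following notation.
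\begin{itemize}
\item $B:=\Alt\{1,\dots,8\}$, and $F=[F,a_1]$ is a fours group centralizing $B$, as in Lemma \ref{F}.
\item $Q_i:=O_2(H\cap\Lambda_{a_i})$. Thus $N_H(P)$ permutes $\{Q_1,Q_2\}$, and $c$ interchanges them.
\item $E$ is an elementary abelian subgroup of $B$ which contains $t$ and is regular on
$\{1,\dots,8\}$.
\item $X_1:=X$ and $X_2:=X^r$. Thus $z_j\in X_i\trianglelefteq C_H(z_i)$.
\item In Case II, $\tau:=(7,8)\in C_G(a_1)$.
\end{itemize}

\begin{lemma}\label{data}
\begin{enumerate}[$(i)$]
\item $Q_i\cong2^{1+4}_+$, and $a_j$ is fixed-point-free on $\ov{Q_i}$. The group $C_H(a_i)$ is a
$\{2,3\}$-group in which $Q_i\gen{a_j}$ is normal and $Q_i$ has centralizer $\gen{t,a_i}$.
\item $E\le Q_1\le C_B(t)\le N_B(E)$ and $N_B(E)/E\cong\GL_3(2)$. Also $E^\#\subseteq2\cB$ and
$C_G(E\gen{a_1})=E\gen{a_1}$.
\item $C_H(P)$ is $P\times\gen t$ in Case I and $P\times\gen t\times\gen\tau$ in Case II. Moreover
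$N_H(P)=C_H(P)\gen{c,d,r}$ is soluble.
\item $c\in X_2$, and $N_{X_i}(P)$ is a maximal subgroup of $X_i$ which centralizes $X_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts $(i)$ and $(ii)$ and the structure of $C_H(P)$ are facts about $\Sym(9)$. Here
$N_B(E)=\mathrm{AGL}_3(2)$, and the centralizer of $t$ in this group has order $192$, so it is all of
$C_B(t)\cong2^{1+4}_+{:}\Sym(3)$. The elements $c,d,r$ induce on $P$ the full stabilizer of
$\{\gen{z_1},\gen{z_2}\}$ in $\Aut(P)$, which is dihedral of order eight. This gives $(iii)$.

In Case I we have $c\in C_H(z_2)=\gen{z_2}\times X_2$, so $c\in X_2$. In Case II,
$C_H(z_2)/\gen{z_2,t}\cong\Sym(5)$. Since $t$ is the only involution in $\gen{z_2}X_2$, the image of
$\tau$ is a transposition. The group $\gen{z_2,t,\tau}$ has no element of order four, so the image of
$c$ is not a transposition, and again $c\in X_2$. Thus $N_{X_2}(P)=Z\gen c$. This is maximal in $X_2$
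and centralizes $X_1$. Now conjugate by $r$.
\end{proof}

\begin{lemma}\label{sig}
Let $W\le H$ be $P$-invariant with $W\cap P=1$. Then $W$ is a $2$-group, and one of the following
holds.
\begin{enumerate}[$(i)$]
\item $C_W(z_1)$ and $C_W(z_2)$ centralize $P$, and so $W=\gen{C_W(a_1),C_W(a_2)}$.
\item $\gen{W,N_H(P)}$ contains $X_1$ and $X_2$.
\end{enumerate}
In particular, $(i)$ holds if $N_H(P)$ normalizes $W$.
\end{lemma}
\begin{proof}
As $P\in\Syl_3(H)$, $W$ is a $3'$-group. The group $C_H(a_i)$ is a $\{2,3\}$-group, and $z_j$
normalizes no subgroup of order five in $X_i$. So for odd $p$, every element of $P^\#$ is
fixed-point-free on a $P$-invariant Sylow $p$-subgroup of $W$, which is therefore trivial.

Suppose that $(ii)$ fails. Since $r\in N_H(P)$, neither $X_i$ lies in $\gen{W,N_H(P)}$. By Lemma
\ref{data}$(iv)$, $[C_W(z_i),P]\le W\cap X_i\le N_W(P)=C_W(P)$. Coprime action gives $(i)$. If
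$N_H(P)$ normalizes $W$, then $WN_H(P)$ is soluble and $(ii)$ does fail.
\end{proof}

Put $R:=\gen{Q_1,Q_2}$. This is normalized by $N_H(P)$.

\begin{lemma}\label{R}
$F\le Q_2$, $[Q_1,Q_2]=1$, $R\cong2^{1+8}_+$ and $C_G(R)=\gen t$. Both $z_1$ and $z_2$ are
fixed-point-free on $\ov R$.
\end{lemma}
\begin{proof}
As $t,a_2\in B$, we have $F=[F,a_1]\le C_H(a_2)$, so $F\le Q_2$ by Lemma \ref{data}$(i)$. Now $F$
centralizes $Q_1$, $F^c\le Q_1$ centralizes $Q_2$, and each $\ov{Q_i}$ is abelian. Therefore $R$
centralizes $\ov F\,\ov{F^c}$. The group $P$ acts faithfully on $\ov F\,\ov{F^c}$, so the centralizer
of this group in $H$ is a $2$-group by Lemma \ref{sig}. Hence $R$ is a $2$-group, and it satisfies
Lemma \ref{sig}$(i)$.

Commutation makes $D:=\ov R'/[\ov R',\ov R]$ a quotient of the $P$-module
$\ov{Q_1}\otimes\ov{Q_2}$. Each $a_i$ is trivial on one factor and fixed-point-free on the other, so
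$C_D(a_i)=1$. Also $C_D(z_i)\le C_D(P)=1$. Thus $D=1$ and $\ov R$ is abelian. Now
$[Q_1,Q_2,a_1]=[a_1,Q_1,Q_2]=1$, and the three subgroups lemma shows that $Q_2=[Q_2,a_1]$ centralizes
$Q_1$. So $R=Q_1*Q_2\cong2^{1+8}_+$, and each $z_i$ is fixed-point-free on $\ov R$.

Finally $C_G(R)$ satisfies Lemma \ref{sig}$(i)$, so it equals $\gen t$ by Lemma \ref{data}$(i)$.
\end{proof}

Put $K:=N_G(R)\le H$, $\wh K:=K/R$ and $A:=\ov R$. Since $C_G(R)=\gen t$, the group $\wh K$ is
faithful on $A$.

\begin{lemma}\label{X}
$X_1$ and $X_2$ lie in $K$, and $\gen{\wh X_1,\wh X_2}=\wh X_1\times\wh X_2\cong\Alt(5)\times\Alt(5)$.
Each $\wh X_i$ contains an involution centralizing $\ov E$.
\end{lemma}
\begin{proof}
Let $W:=\{g\in C_G(E)\mid[F,g]\le E\}$. This subgroup of $H$ contains $EQ_2$, and is normalized by
$N_B(E)$ and by $a_1$, hence by $Q_1$, $P$ and $r$. Since $C_P(E)=\gen{a_1}$ and $[F,a_1]=F$, we have
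$W\cap P=1$. So $W$ and $RW=Q_1W$ are $2$-groups.

If $W\le R$, then $W=C_R(E)=EQ_2$ and $N_B(E)$ normalizes $W'=\gen t$, which is false. Hence $RW>R$,
and so $W_1:=N_W(R)\not\le R$. On the other hand $C_W(a_1)=E$, and by Lemma \ref{data}$(i)$
\[C_W(a_2)=[C_W(a_2),a_1]\,C_W(P)\le Q_2E\le R.\]
Thus Lemma \ref{sig}$(i)$ fails for $W_1$, and $X_1,X_2\le\gen{W_1,N_H(P)}\le K$. Clearly
$X_i\cap R=\gen t$.

Both $a_1$ and $a_2$ are fixed-point-free on $\wh W_1\ne1$. So $\ZZ(\wh W_1)$ is generated by the two
groups $D_i:=C_{\ZZ(\wh W_1)}(z_i)$. They are interchanged by $r$, so both are non-trivial. Moreover
$D_i=[D_i,P]$ lies in the image of $[C_{W_1}(z_i),P]\le X_i$. By Lemma \ref{data}$(iv)$, $\wh X_i$ is
generated by $D_i$ and the image of $N_{X_i}(P)$. Since $[D_1,D_2]=1$ and $N_{X_i}(P)$ centralizes
$X_j$, the groups $\wh X_1$ and $\wh X_2$ commute. Lastly $D_i\le\wh W_1$ centralizes $\ov E$.
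\end{proof}

Put $K_0:=RX_1X_2$ and $K_1:=K_0\gen r$, so that $\wh K_1\cong\Alt(5)\wr2$. Let $q$ be the quadratic
form on $A$ given by squaring in $R$.

\begin{lemma}\label{matrix}
We may identify $A$ with the space of $2\times2$ matrices over $\FF_4$ so that the following hold.
\begin{enumerate}[$(i)$]
\item $\wh K_0=\SL_2(4)\times\SL_2(4)$ acts by $m\mapsto g^{-1}mh$, and $q(m)=\Tr\det m$.
\item An element of $R$ with image $m\ne0$ lies in $2\cB$ if $\det m=0$, lies in $2\cA$ if
$\det m=1$, and has order four otherwise. Every element of $A$ is $K_0$-conjugate into
$\ov{Q_2}=C_A(a_2)$.
\item $\wh K$ embeds in $\Sym(5)\wr2$, with $\wh K_0$ mapping onto $\Alt(5)\times\Alt(5)$.
\item $\wh K$ is $\FF_4$-semilinear on $A$, and $r$ is not linear.
\end{enumerate}
\end{lemma}
\begin{proof}
The field $\FF_4$ is a splitting field for $\SL_2(4)$. The irreducible modules are the trivial
module, the natural module $Y$, its Galois conjugate $Y^\sigma$, and $Y\otimes Y^\sigma$. An element
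of order three is fixed-point-free only on $Y$ and $Y^\sigma$. So every composition factor of
$A\otimes\FF_4$ for $\wh K_0$ is a tensor product of two-dimensional modules for $\wh X_1$ and
$\wh X_2$. Such a module is not isomorphic to its Galois conjugate. As $|A|=2^8$, it follows that
$A$ is irreducible with endomorphism field $\FF_4$, and that $A=Y\otimes Y$ for suitable isomorphisms
$\wh X_i\cong\SL_2(4)$. This is the matrix module in $(i)$.

The orbits of $\wh K_0$ on $A^\#$ are the $75$ matrices of rank one and, for each $\lambda\ne0$, the
$60$ matrices of determinant $\lambda$. The form $q$ has $135$ non-zero singular vectors. After
rescaling, they are the non-zero matrices of determinant $0$ or $1$. This proves $(i)$.

Involutions in $\wh X_1$ and $\wh X_2$ have fixed spaces of the form $v\otimes Y$ and $Y\otimes w$.
By Lemma \ref{X}, $\ov E=\FF_4(v\otimes w)$ for some $v$ and $w$. So the orbit of rank one comes from
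$2\cB$, and $\ov F^\#$ must lie in the orbit of determinant one. No orbit has length divisible by
nine, so each vector is fixed by an element of order three. This gives $(ii)$, because the $z_i$ are
fixed-point-free and $a_1^c=a_2$.

Since $27$ does not divide $|H|$, the group $K$ is not transitive on the $135$ singular vectors. So
it preserves the set of matrices of rank one. A sum of two such matrices has rank at most one only if
they have the same row space or the same column space. Hence the maximal subgroups of $A$ consisting
of matrices of rank at most one are the five spaces $v\otimes Y$ and the five spaces $Y\otimes w$.
Two of these meet trivially exactly when they are different members of the same family. We obtain a
homomorphism $\wh K\to\Sym(5)\wr2$ which is faithful on $\wh K_0$. An additive map preserving each
$v\otimes Y$ has the form $1\otimes g$ with $g$ linear over $\FF_4$, and $g$ is a scalar if each
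$Y\otimes w$ is preserved too. So the kernel has order dividing three. It is trivial because $\wh K_0$
contains a Sylow $3$-subgroup. This is $(iii)$.

In particular $\wh K$ normalizes $\wh K_0$ and its endomorphism field, so it is semilinear. The
involution $r$ normalizes the one-dimensional space $\ov E$, and acts non-trivially on it since it
inverts $a_2$. So $r$ is not linear.
\end{proof}

\begin{lemma}\label{Kinv}
\begin{enumerate}[$(i)$]
\item If $y\in\wh K$ is an involution, then $|[A,y]|\ge4$. If $y$ normalizes $\wh X_1$ or lies in
$\wh K_1$, then $y$ is free on $A$, so $|[A,y]|=16$.
\item Every involution in $K_0\setminus R$ lies in $2\cB$. If $y\in K_1\setminus K_0$ is an
involution, then one of $y,yt$ lies in $2\cA$ and the other in $2\cB$.
\item $K=K_1$ in Case I. In Case II, $|K:K_1|=2$ and no $G$-conjugate of $\tau$ lies in $K_1$.
\item If $D\le\ov K$ is $\ov H$-conjugate into $A$, then $|DA/A|\le8$.
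\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ An involution in $\Sym(5)\times\Sym(5)$ inverts a $3$-cycle in one of the factors, so it is free
by Lemma \ref{free}. Suppose that $y$ interchanges the factors, and let $g\in\wh X_1$ be an
involution. Then $yy^g$ is an involution in $\wh K_0$, whence $|[A,y]|^2\ge16$. The involutions in
$\wh K_1\setminus\wh K_0$ are conjugate to $\wh r$. This is free because the fixed space of a
non-linear semilinear involution on $\FF_4^4$ has order $16$.

$(ii)$ The involutions of $\wh K_0$ are conjugate to $\wh c$, $\wh d$ or $\wh s$. By $(i)$ and Lemma
\ref{free}$(ii)$, an involution of $K_1\setminus R$ is conjugate modulo $\gen t$ to $c$, $d$, $s$ or
$r$. As $c^2=d^2=t$, the claim follows from $s,st,rt\in2\cB$ and $r\in2\cA$.

$(iii)$ The Frattini argument gives $K=K_0N_H(P)$. By Lemma \ref{data}$(iii)$ this is $K_1$ in Case I
and $K_1\gen\tau$ in Case II, where $\tau$ commutes with $r$. Every involution of $K_1$ lies in
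$2\cA\cup2\cB$, and $\tau$ does not, by Lemma \ref{inv}$(ii)$.

$(iv)$ Suppose that $DA/A$ has order at least $16$. An involution of $\Sym(5)\wr2$ outside the base
group has centralizer $2\times\Sym(5)$, of $2$-rank three. So $DA/A$ is a product of two fours groups,
one from each factor $\Sym(5)$, and it meets $\wh X_2$ non-trivially. By Lemma \ref{free}$(ii)$,
$\ov c$ is then conjugate into $A$. By Lemma \ref{matrix}$(ii)$, $C_H(c)$ contains an element of
$3\cA$. It also contains $z_2\in3\cB$, so it contains a Sylow $3$-subgroup of $H$. This is impossible,
as $C_H(P)$ has no element of order four.
\end{proof}

Note that $\ov K=N_{\ov H}(A)$. In the next two lemmas, conjugacy refers to $\ov H$.

\begin{lemma}\label{closed}
\begin{enumerate}[$(i)$]
\item Each Sylow $2$-subgroup of $\ov H$ contains exactly one conjugate of $A$.
\item An element of $\ov K$ which is conjugate into $A$ lies in $A$.
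\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Suppose that $A_1\le\ov K$ is a conjugate of $A$ other than $A$. Each $y\in A_1\setminus A$
centralizes $A\cap A_1$, so $|[A,y]|\le|A:A\cap A_1|=|A_1A/A|\le8$. By Lemma \ref{Kinv}$(i)$, no such
$y$ normalizes $\wh X_1$. Then $|A_1A/A|=2$ and $|[A,y]|\le2$, against the same lemma. So $A$ is its
only conjugate in $\ov K$. Hence $\ov K$ contains the normalizer of each of its Sylow $2$-subgroups,
and $(i)$ follows.

$(ii)$ Let $\mu$ be the largest value of $|DA/A|$ for subgroups $D\le\ov K$ which are conjugate into
$A$. We claim that $|[A,y]|\le\mu$ whenever $y\in\ov K\setminus A$ is conjugate into $A$.

Choose a conjugate $A_1$ of $A$ containing $y$, with $I:=A\cap A_1$ as large as possible. Put
$A_0:=\{v\in A\mid[v,y]\in I\}$. Both $A_0$ and $A_1$ normalize $I\gen y$. After conjugating $A_1$ in
$N_{\ov H}(I\gen y)$, we may assume that $\gen{A_0,A_1}$ is a $2$-group. We still have
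$I\gen y\le A_1$, so $A\cap A_1=I$ by maximality. By $(i)$, $A_0$ normalizes $A_1$, and therefore
$|A_0/I|=|A_0A_1/A_1|\le\mu$. Since $[A,y]I\le C_A(y)$, we also have
\[|A_0/I|=|C_{A/I}(y)|=|A:[A,y]I|\ge|A:C_A(y)|=|[A,y]|.\]
This proves the claim. As $\mu\le8$, no such $y$ normalizes $\wh X_1$. Hence $\mu\le2$, and now Lemma
\ref{Kinv}$(i)$ shows that no such $y$ exists.
\end{proof}

\begin{lemma}\label{HK}
$H=K$.
\end{lemma}
\begin{proof}
Otherwise choose a conjugate $A_1\ne A$ with $I:=A\cap A_1$ as large as possible. Put
$C:=C_{\ov H}(I)$, and let $x\in A\setminus I$ and $y\in A_1\setminus I$. Suppose that $xyI$ has even
order in $C/I$, and let $wI$ be the involution in $\gen{xyI}$. Then $xwI$ is conjugate to $xI$ or
$yI$, so $xw$ is conjugate into $A$. Also $xw$ normalizes $I\gen x$, so it normalizes $A$ by the
maximality of $I$. Lemma \ref{closed}$(ii)$ gives $w\in A$. By symmetry $w\in A_1$, a contradiction.

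So $xyI$ always has odd order, and all elements of $(A/I)^\#$ are conjugate to $yI$ in $C/I$. By
maximality again, an element of $C$ which conjugates one of them to another normalizes $A$. Thus
$C_{\wh K}(I)$ is transitive on $(A/I)^\#$. The prime divisors of $|\wh K|$ are $2$, $3$ and $5$, so
$|A/I|$ is $2$, $4$ or $16$.

In the last two cases an element of order three centralizes $I$, and $|I|\ge16$. We may then assume
that $I=\ov{Q_1}$. Now $C_{\wh K}(I)$ is transitive on the non-zero vectors of $I^\perp=\ov{Q_2}$. This
is absurd, since $q$ is not constant on them.

So $I=v^\perp$ for some $v\in A$, and by Lemma \ref{matrix}$(ii)$ we may take $v\in\ov{Q_2}$. The
$P$-conjugates of $v$ generate a fours group. Hence the intersection $I_0$ of the $P$-conjugates of $I$
has order $2^6$, and $P$ acts faithfully on it. By Lemma \ref{sig}, $C_{\ov H}(I_0)$ is a $2$-group. It
contains $A$ and $A_1$, against Lemma \ref{closed}$(i)$.
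\end{proof}

\begin{lemma}\label{reduce}
In Case II, $G$ has a subgroup of index two which satisfies Case I of Hypothesis \ref{hyp}.
\end{lemma}
\begin{proof}
Let $T\in\Syl_2(H)$. Then $\ZZ(T)=C_G(R)=\gen t$, so $T\in\Syl_2(G)$. By Lemmas \ref{Kinv}$(iii)$ and
\ref{transfer}, applied to $T\cap K_1$, there is a subgroup $G_1$ of index two with $\tau\notin G_1$.
It contains $S$, $X$ and $c\in X_2$. As $\tau\in M$, we have $N_{G_1}(Z)=QX\gen c$ and $G=MG_1$. In
particular $Z^G=Z^{G_1}$, and the lemma follows.
\end{proof}

\section{The Centralizer of $u$}\label{sec5}

Until the last paragraph of this section we assume Case I, so that $H=K_1$ has shape
$2^{1+8}_+.(\Alt(5)\wr2)$. Write $F=\gen{u,v}$, and put
\[L:=C_G(u),\qquad\wt L:=L/\gen u,\qquad C:=H\cap L.\]
Recall that $B\le L$. The involutions $u$ and $ut$ are conjugate in $R$, so both lie in $2\cA$.

By Lemma \ref{matrix} we may choose coordinates in which $\ov u$ is the identity matrix. Its
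stabilizer in $\wh K_0$ is then $\SL_2(4)$, acting by conjugation. For $\lambda\in\FF_4$ we have
\begin{equation}\label{det}
\det(m+\lambda)=\det m+\lambda\tr m+\lambda^2.
\end{equation}
So $C_R(u)$ is the preimage in $R$ of $\{m\mid\tr m\in\FF_2\}$. Let $R_0$ be the preimage of the
matrices of trace zero, which has index two in $C_R(u)$. Let $Z_0$ be the preimage of the scalar
matrices.

\begin{lemma}\label{C}
\begin{enumerate}[$(i)$]
\item $C/C_R(u)\cong\Sym(5)$, and $C$ contains a Sylow $2$-subgroup of $L$, of order $2^{11}$.
\item $R_0\trianglelefteq C$ and $E\le Q_1\le R_0\le C^\infty$. Moreover $Z_0=\ZZ(R_0)$, the group
$\wt Z_0$ is cyclic of order four, and $\wt R_0\cong4*2^{1+4}_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ As $ut\in u^R$, the group $C/C_R(u)$ is isomorphic to the stabilizer of $\ov u$ in $\wh K$. This
has order $120$, so it is $\Sym(5)$ or $\Alt(5)\times2$. In the second case $\SL_2(4)$ commutes with a
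non-linear semilinear involution, so its $\FF_4$-representation on $A$ can be written over $\FF_2$.
But an element $g$ of order five acts with trace $(\tr g)^2\notin\FF_2$. So the stabilizer is
$\Sym(5)$.

Let $T\in\Syl_2(C)$. Then $\ZZ(T)$ centralizes a hyperplane of $A$, so it lies in $R$ by Lemma
\ref{Kinv}$(i)$. Thus $\ZZ(T)=\ZZ(C_R(u))=\gen{t,u}$. The only element of $2\cB$ in this group is $t$.
Hence $N_L(T)\le C$ and $T\in\Syl_2(L)$.

$(ii)$ Commutators of matrices with $\SL_2(4)$ have trace zero. Conversely, each nilpotent matrix is
the commutator of a nilpotent matrix with an element of order three, and the nilpotent matrices
generate $\ov{R_0}$. So $\ov{R_0}=[A,C^\infty]=[\ov{R_0},C^\infty]$, and $R_0\trianglelefteq C$. Since
$C_R(u)/R_0$ is central in $C/R_0$ and $Q_1\gen{a_2}\le C$, we get $Q_1=[Q_1,a_2]\le R_0$. Now
$t\in R_0'$, so $R_0=[R_0,C^\infty]\le C^\infty$. By (\ref{det}), $Z_0$ centralizes $R_0$, and
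$Z_0=\gen u\times\gen f$ with $f^2=t$. Comparing orders gives $R_0=Q_1*Z_0$, and the rest follows.
\end{proof}

\begin{lemma}\label{L0}
$L$ has a subgroup $L_0$ of index two with $u\in L_0$ and $v\notin L_0$.
\end{lemma}
\begin{proof}
Let $\cD:=\{y\in L\mid y,yu\in2\cA\}$. This is a normal subset of $L$ which contains $v$ and satisfies
$\cD u=\cD$. We construct a homomorphism $C/R_0\to\{\pm1\}$ which takes the value $-1$ on all of
$\cD\cap C$. The result then follows from Lemma \ref{C}$(i)$ and Lemma \ref{transfer}, applied to
$\wt v\in\wt L$.

If $y\in\cD\cap R$ has image $m$, then $\det m=\det(m+1)=1$. So $\tr m=1$ by (\ref{det}), and
$y\notin R_0$. Thus $\cD\cap R\subseteq vR_0$, and $C/R_0$ is a central extension of $\Sym(5)$ by the
group $\gen{vR_0}$ of order two. By Lemma \ref{Kinv}$(ii)$, the other elements of $\cD\cap C$ lie
outside $K_0$, so they map to transpositions in $\Sym(5)$. We claim that each transposition has exactly
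one preimage in $C/R_0$ which meets $\cD$.

For existence it suffices to find one element of $\cD\cap C$ outside $K_0$. We have $r\in C\cap2\cA$.
If $r\notin\cD$, then $rut\in2\cA$ by Lemma \ref{Kinv}$(ii)$. In that case take
$w\in R\setminus C_R(u)$. Then $r^w\in C$ and $r^wu=(rut)^w$, so $r^w\in\cD$.

For uniqueness let $y,y'\in(\cD\cap C)\setminus K_0$ with $yR=y'R$. As $y$ is free on $A$, we have
$y'\in y^w\gen t$ for some $w\in R$. Since $y^wt\in2\cB$, in fact $y'=y^w$. If $u^w=ut$, then
$y'u=(yu)^wt\in2\cB$, which is false. So $w\in C_R(u)$, and $y'R_0=yR_0$. This proves the claim.

Let $y_1,\dots,y_4\in C/R_0$ be these preimages of $(1,2)$, $(2,3)$, $(3,4)$ and $(4,5)$. They are
involutions. Uniqueness gives $y_k^{y_l}=y_k$ for $|k-l|>1$ and $y_k^{y_l}=y_l^{y_k}$ for $|k-l|=1$.
These are the Coxeter relations of $\Sym(5)$. Hence $C/R_0=\gen{vR_0}\times\gen{y_1,\dots,y_4}$, where
the second factor is isomorphic to $\Sym(5)$ and contains all ten distinguished preimages. The
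homomorphism which is $-1$ on $vR_0$ and is the sign on the second factor has the required property.
\end{proof}

\begin{lemma}\label{HS}
$L\cong(2^{\cdot}\HS){:}2$.
\end{lemma}
\begin{proof}
We check the hypotheses of Theorem \ref{asch} for $\wt L_0$. The perfect groups $B$ and $C^\infty$ lie
in $L_0$. So $L_0\cap R=R_0$ and $C=(C\cap L_0)C_R(u)$. Since $t$ and $tu$ are not conjugate,
$C_{\wt L_0}(\wt t)$ is the image of $C\cap L_0$. By Lemma \ref{C}, its largest normal $2$-subgroup is
$\wt R_0\cong4*2^{1+4}_+$, with quotient $\Sym(5)$, and $\wt R_0$ contains $\wt E\cong2^3$.

The group $N_B(E)\le L_0$ is transitive on $E^\#$, so $Eu\subseteq2\cA$, whereas $E^\#\subseteq2\cB$.
Hence $N_{\wt L_0}(\wt E)$ is the image of $N_{L_0}(E)$. Put $D:=C_{L_0}(E)\le C$, so that
$N_{L_0}(E)/D\cong\GL_3(2)$. A non-identity element of odd order in $\SL_2(4)$ commutes with no
non-scalar matrix of trace zero. So $D$ is a $2$-group, and $|\wt D|\le2^6$ because
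$|\wt L_0|_2=2^9$.

As in \cite{Astill}, we now take conjugates of a normal cyclic subgroup. The group $\wt Z_0$ is a
normal cyclic subgroup of order four in $\wt D$, and it contains $\wt t$. Choose three of its
$N_B(E)$-conjugates whose involutions form a basis of $\wt E$. They are normal in $\wt D$ and
intersect trivially in pairs, so they commute. As their involutions are independent, they generate a
group $4^3$. Hence $\wt D\cong4^3$, and Theorem \ref{asch} gives $\wt L_0\cong\HS$.

Since $u\in C^\infty\le L_0'$, the group $L_0$ is the non-split double cover of $\HS$. The centralizer
of $\wt L_0$ in $\wt L$ is a normal subgroup of order at most two, so it lies in the centre of
$O_2(\wt C)=\wt{C_R(u)}$. This group is extraspecial with centre $\gen{\wt t}\le\wt L_0$, so that
centralizer is trivial. Thus $L=L_0\gen v$, where the involution $v$ induces an outer automorphism of
$\HS$.
\end{proof}

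\begin{proof}[Proof of Theorem \ref{main}]
In Case I, Lemmas \ref{R}, \ref{Kinv}$(iii)$, \ref{HK} and \ref{HS} give the hypotheses of Theorem
\ref{segev}, so $G\cong\HN$. In Case II, Lemma \ref{reduce} now provides a subgroup $G_1\cong\HN$ of
index two. We have $C_G(G_1)\le C_G(Q)\le Q\le G_1$, so $C_G(G_1)=1$. Since $\HN$ has outer
automorphism group of order two \cite{Atlas}, we conclude that $G\cong\Aut(\HN)$.
\end{proof}

\end{document}
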